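\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cSN}{\mathcal{SN}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pf}{\noindent{\bf Proof}\ \ }
\newcommand{\eop}{\hspace{4mm}$\square$\medskip}
\begin{document}
\title{On the maximum nilpotent orbit intersecting the centralizer of a module over a string algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Oblak's conjecture, proved by Basili, gives the largest Jordan partition of a nilpotent matrix commuting with one given nilpotent matrix. We treat the same problem for modules over an arbitrary string algebra; this includes the common centralizer of two matrices with $XY=YX=0$ or with $X^2=Y^2=0$. Over every infinite field, and for every direct sum of string modules and of band modules with general parameters, we prove that the maximum partition is the Robinson--Schensted shape of an explicit permutation. We show that the hypothesis on the parameters cannot be dropped, count the families of modules with given maximum partitions, and recover Oblak's algorithm as a special case.

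\smallskip\noindent{\em Keywords:} commuting matrices, nilpotent orbits, string algebras, Robinson--Schensted correspondence.
\end{abstract}

\section{Introduction}

We fix an infinite field $K$. The partition of a nilpotent matrix is the list $\nu=(\nu_1\ge\nu_2\ge\cdots)$ of the orders of its Jordan blocks. We write $\nu\le\nu'$ if $\nu_1+\dots+\nu_k\le\nu'_1+\dots+\nu'_k$ for all $k$. For matrices of the same order this is equivalent to the inequalities between the ranks of all their powers.

If $J$ is nilpotent with partition $B$, the nilpotent matrices commuting with $J$ have a maximum partition $Q(B)$. Let $m_h$ be the number of parts of $B$ equal to $h$, and let $\omega_1$ be the maximum over $a\ge1$ of
$$a\,m_a+(a+1)\,m_{a+1}+2\sum_{h>a+1}m_h .$$
For a maximizing $a$, form $\widehat B$ by deleting the parts equal to $a$ or $a+1$ and subtracting $2$ from the larger ones. The main theorem of Basili \cite{Bas,Bas2}, conjectured by Oblak, is the following.

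\begin{theorem}\label{oblak}
$Q(B)=(\omega_1,Q(\widehat B))$.
\end{theorem}

The first part is due to Oblak \cite{Obl} and the inequality $\ge$ to Iarrobino and Khatami \cite{IK}. Irving, Ko\v{s}ir and Mastnak \cite{IKM} gave another proof by means of the Burge correspondence, and described the fibres of $Q$; see also the survey \cite{Kos}. These results concern the centralizer of one matrix. We are going to replace $J$ by a system of matrices.

Let $\Gamma$ be a finite quiver. Give each vertex $i$ two {\em sides} $(i,1)$, $(i,2)$. Suppose that each arrow goes from a side of its tail to a side of its head, that no two arrows start at the same side, and that no two arrows end at the same side. A {\em system} $M$ consists of finite dimensional spaces $V_i$ and linear maps $M_a$, one for each arrow, such that
$$M_{a'}M_a=0\quad\text{whenever $a$ ends at the side where $a'$ starts.}$$
Systems are the finite dimensional modules over a string algebra. Every string algebra with a finite quiver is a quotient of one of these (the sides are the signs of \cite[Section 2]{CB}), so all their finite dimensional modules are included. The {\em centralizer} $\cC_M$ is the algebra of endomorphisms $A=(A_i)$ of $M$, and $\cN_M$ is the set of its nilpotent elements.

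\medskip\noindent{\bf Examples}\ \ Take one vertex. One arrow from side 2 to side 1 gives one matrix $J$. Adding an arrow from side 1 to side 2 gives the pairs with $XY=YX=0$. One arrow from each side to itself gives the pairs with $X^2=Y^2=0$.\medskip

We recall the canonical form of a system. A {\em diagram} is a finite graph whose nodes lie over vertices and whose edges lie over arrows of $\Gamma$, with the following rules. A node $u$ over $i$ has two {\em ports} $(u,1)$, $(u,2)$, lying over the two sides of $i$. An edge over $a$ goes from a port over the starting side of $a$ to a port over its ending side. No port is used twice. Isomorphisms of diagrams respect all these data. A connected diagram is either a path, called a {\em string}, or a cycle. A cycle with no nontrivial automorphism is a {\em band}. We mark one edge of each band, choosing corresponding edges in isomorphic bands.

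A {\em type} $D$ is a diagram whose components are pairwise non-isomorphic strings and $b\ge0$ arbitrary bands, together with a positive multiplicity for each component. We number the bands $1,\dots,b$. For a node $u$ let $m(u)$ be the multiplicity of its component, and let $j(u)$ be the number of its band, or $0$ if it lies on a string. Let $N$ denote a lower triangular nilpotent Jordan block of the appropriate order. For $\lambda\in(K^*)^b$ the system $M(D,\lambda)$ has
$$V_i=\bigoplus_{u\text{ over }i}K^{m(u)},\quad\text{with basis}\quad \Delta_i=\{(u,h)\ :\ u\text{ over }i,\ 1\le h\le m(u)\},$$
and each edge $e$ over $a$ contributes a block $M_e$ to $M_a$. This block is $\lambda_j(I+N)$ for the marked edge of the $j$-th band and $I$ for all unmarked edges. We call $\lambda$ {\em admissible} if distinct isomorphic bands have different parameters. The following result goes back to \cite{GP,BR}; see \cite[Theorems 1.1, 1.2, 1.4]{CB}.

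\begin{proposition}\label{class}
Over an algebraically closed field every system is isomorphic to some $M(D,\lambda)$. The type $D$ is unique up to isomorphism and $\lambda$ is unique up to finitely many choices. The system $M(D,\lambda)$ has $t+b$ indecomposable summands, where $t$ is the sum of the multiplicities of the strings.
\end{proposition}

Now walk in $D$ starting from the port $(u,\sigma)$, always leaving a node by the port through which we did not enter it. Let the sign $\epsilon_r$ be $-1$ if the $r$-th edge is traversed forwards, $+1$ if it is traversed backwards, and $0$ if the walk has already ended. We set
$$x_\sigma(u)=\sum_{r\ge1}\epsilon_r3^{-r},\qquad x(u)=(x_1(u),x_2(u))\in[-\tfrac12,\tfrac12]^2 ,$$
and we order the plane componentwise. We give $\Delta_i$ the partial order
$$(u,h)<(v,h')\iff x(u)<x(v),\ \text{ or }\ u=v\text{ and }h<h' .$$
Let $c_k(\Delta_i)$ be the largest size of a union of $k$ chains, and set $\sh(\Delta_i)=(c_1,c_2-c_1,c_3-c_2,\dots)$. By Lemma \ref{points} below, the order is the intersection of the two lexicographic orders given by $(x_1,x_2,j,h)$ and by $(x_2,x_1,-j,h)$. Hence, by Greene's theorem \cite{Gr}, $\sh(\Delta_i)$ is the Robinson--Schensted shape of the permutation which compares these two orders. Our main result is the following.

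\begin{theorem}\label{main}
Let $K$ be an infinite field, of any characteristic, let $D$ be a type and let $M=M(D,\lambda)$.
\begin{itemize}
\item[a)] If $\lambda$ is admissible and $A\in\cN_M$, the partition of $A_i$ is at most $\sh(\Delta_i)$ for every vertex $i$.
\item[b)] For all $\lambda$ in a non-empty Zariski open set of admissible parameters, there is $A\in\cN_M$ such that $A_i$ has partition $\sh(\Delta_i)$ for every vertex $i$.
\end{itemize}
In particular, for every direct sum of string modules the maximum partition at the vertex $i$ is $\sh(\Delta_i)$.
\end{theorem}

\noindent{\bf Example 1}\ \ Let $X,Y$ act on $K^7$ by $Xe_1=e_6$, $Ye_1=e_5$, $Xe_3=Ye_2=e_7$, all other images being $0$. Then $XY=YX=0$, and the points $9x(e_1),\dots,9x(e_7)$ are
$$(-3,-3),\ (-2,0),\ (0,-2),\ (0,0),\ (0,2),\ (2,0),\ (3,3).$$
The permutation is $1\,3\,2\,4\,6\,5\,7$. So the maximum partition of a nilpotent matrix commuting with $X$ and $Y$ is $(5,2)$.\medskip

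The proof also counts the types with given maximum partitions. Let $s_\nu$ be the Schur functions, $\langle\ ,\ \rangle$ the scalar product for which they are orthonormal, and $H=\sum_{l\ge0}s_{(l)}$. Given a partition $\mu_a$ for each arrow, let $\mu^+_{i\sigma}$ and $\mu^-_{i\sigma}$ be the partitions of the arrows starting and ending at the side $(i,\sigma)$; they are empty if there is no such arrow.

\begin{theorem}\label{count}
Fix partitions $\nu_i$ and integers $r_a\ge0$. The number of isomorphism classes of types with $\sh(\Delta_i)=\nu_i$ for all $i$ and $\rank M_a=r_a$ for all $a$ is
$$L(\nu,r)=\sum_{(\mu_a):\ |\mu_a|=r_a}\ \ \prod_{(i,\sigma)}\big\langle s_{\nu_i},\ s_{\mu^+_{i\sigma}}\,s_{\mu^-_{i\sigma}}\,H\big\rangle .$$
\end{theorem}

In Section 6 we deduce Theorem \ref{oblak} from Theorem \ref{main}. We also show there that b) can fail for special admissible parameters. We make no claim about non-admissible parameters.

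Generic Jordan forms of nilpotent endomorphisms of quiver representations were studied by Garver, Patrias and Thomas \cite{GPT}, who related them to the RSK correspondence for certain representations of type $A$. They were studied for gentle algebras by Dequ\^ene \cite{Deq}. We know of no earlier formula for arbitrary string algebras.

Gansner \cite{Gan} and Saks \cite{Saks} proved that a matrix with {\em independent} generic entries supported on the strict order of a poset $\Delta$ has partition $\sh(\Delta)$. The entries of an endomorphism are not independent: for one matrix they satisfy the Toeplitz conditions treated in \cite[Section 4]{Bas}. We deal with this in characteristic $0$ by weighting the entries with the length $\sqrt{\delta_1\delta_2}$ of a plane vector $(\delta_1,\delta_2)$. This length is familiar from the study of longest increasing subsequences \cite{Ham}, and it turns out to be constant on entries which are tied together. We then pass to characteristic $p$ by counting irreducible components in two ways, in the spirit of Steinberg \cite{St}.

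\section{The algebras $\cC_M$ and $\cSN_M$}

The description of homomorphisms in this section is a form of the one in \cite{CB0,Kr}. We prove it in the coordinates which we need. The nodes $u,v$ always lie over the same vertex, and $\bar\sigma=3-\sigma$.

\begin{lemma}\label{points}
\begin{itemize}
\item[a)] The numbers $x_\sigma(u)$, $x_\sigma(v)$ compare as their sequences of signs do in the lexicographic order.
\item[b)] If $u$ lies on a band and $x_\sigma(u)=x_\sigma(v)$ for one $\sigma$, then $x(u)=x(v)$.
\item[c)] If $x(u)=x(v)$ and $u\ne v$, then $u,v$ are corresponding nodes of two distinct isomorphic bands.
\end{itemize}
\end{lemma}
\pf The terms after the $r$-th one add up to at most $3^{-r}/2$ in absolute value, and to $0$ if $\epsilon_r=0$. This gives a).

At most one arrow starts, and at most one ends, at a given side. Hence the signs of a walk determine the arrows and the sides which it meets. On a band the two walks from $u$ form a two-sided periodic word, whose least period is the length of the band. Such a word is determined by one of its halves, which gives b).

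If $x(u)=x(v)$, it follows that some isomorphism of their components sends $u$ to $v$. A string has no nontrivial automorphism, since a reflection would reverse an edge or exchange the ports of a node. Bands have none by definition, and the strings of $D$ are pairwise non-isomorphic. This gives c). \eop

We say that $(u,v)$ and $(u',v')$ are {\em linked} if there are edges $e:u\to u'$ and $f:v\to v'$ over the same arrow. Suppose that this arrow starts at a side numbered $\sigma$ and ends at a side numbered $\sigma'$. Then
$$x_\sigma(u)=\tfrac13\big(-1+x_{\bar\sigma'}(u')\big),\qquad x_{\sigma'}(u')=\tfrac13\big(1+x_{\bar\sigma}(u)\big),$$
and the same holds for $v,v'$. So the differences $\delta=x(v)-x(u)$ and $\delta'=x(v')-x(u')$ satisfy
\begin{equation}\label{boost}
\delta'_{\bar\sigma'}=3\,\delta_\sigma,\qquad \delta'_{\sigma'}=\tfrac13\,\delta_{\bar\sigma}.
\end{equation}
A pair has at most one link through each port, so the links divide the pairs into {\em classes} which are paths or cycles. On a cycle the walks from $u$ and $v$ always have the same signs, hence $x(u)=x(v)$. By (\ref{boost}), the condition $x(u)<x(v)$ depends only on the class.

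We write $A=(A_i)$ in blocks $A_{vu}:K^{m(u)}\to K^{m(v)}$. For linked pairs we consider the equation
\begin{equation}\label{link}
A_{v'u'}\,M_e=M_f\,A_{vu}.
\end{equation}

\begin{proposition}\label{cent}
Let $M=M(D,\lambda)$ with $\lambda$ admissible. The elements of $\cC_M$ are obtained as follows:
\begin{itemize}
\item[i)] $A_{vu}=0$ unless $x(u)<x(v)$ or $u=v$;
\item[ii)] in each class with $x(u)<x(v)$ one block is arbitrary, and it determines the others by (\ref{link});
\item[iii)] $A_{uu}$ is constant along each component of $D$; it is arbitrary on a string and is an arbitrary polynomial in $N$ on a band.
\end{itemize}
\end{proposition}
\pf For an arrow $a:i\to i'$ consider the block $(v',u)$ of $A_{i'}M_a=M_aA_i$. If there are edges $e:u\to u'$ and $f:v\to v'$ over $a$, it is (\ref{link}). If only $e$ exists it says $A_{v'u'}=0$, and if only $f$ exists it says $A_{vu}=0$. Together, the equations of the last two kinds say that $A_{vu}=0$ whenever, at some port, the first sign for $u$ is greater than the first sign for $v$.

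Such an equation can occur only at an end of a class. By a) of Lemma \ref{points}, it occurs at the end reached from $(u,v)$ through the port $\sigma$ iff $x_\sigma(u)>x_\sigma(v)$. The blocks $M_e$ are invertible. Hence the blocks of a class vanish if $x(u)\not\le x(v)$, and we get ii) if $x(u)<x(v)$.

If $x(u)=x(v)$ we use c) of Lemma \ref{points}. The block is constant along the class. On a string there is no other condition. On bands numbered $j,j'$ the marked edges require it to intertwine $\lambda_j(I+N)$ and $\lambda_{j'}(I+N)$. So it is $0$ if $j\ne j'$, and a polynomial in $N$ if $j=j'$. \eop

Thus $A\in\cC_M$ is block triangular, and is nilpotent iff all the $A_{uu}$ are. Let $\cSN_M$ be the subspace in which the $A_{uu}$ are strictly lower triangular. Every element of $\cN_M$ is conjugate to an element of $\cSN_M$ by a block diagonal automorphism of $M$.

Let $\xi$ be the list of the free coordinates of $\cSN_M$. For every field and every admissible $\lambda$, the elements of $\cSN_M$ are the specializations of one matrix $\mathbb A=(\mathbb A_i)$ with entries in $\mathbb Z[\lambda^{\pm1},\xi]$. The entry of $\mathbb A_i$ in row $\beta$ and column $\alpha$ is $0$ unless $\alpha<\beta$ in $\Delta_i$.

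For $p$ prime or zero, let $Q_p(D)$ be the list of the partitions of the $\mathbb A_i$ over the field of rational functions in $\lambda,\xi$ over the prime field of characteristic $p$. Ranks of powers are determined by the vanishing of finitely many minors, so we get the following result.

\begin{corollary}\label{univ}
\begin{itemize}
\item[a)] Let $K$ have characteristic $p\ge0$. If $\lambda$ is admissible, the partitions of each $A\in\cN_{M(D,\lambda)}$ are at most $Q_p(D)$. For $\lambda$ in a non-empty open set, some $A$ has exactly the partitions $Q_p(D)$.
\item[b)] $Q_p(D)\le Q_0(D)$ at each vertex, with equality for all but finitely many primes $p$.
\end{itemize}
\end{corollary}

\section{Chains and partitions}

We recall the method of \cite{Gan,Saks}. Let $\Delta$ be a finite poset. Let $A$ be a matrix over a field, indexed by $\Delta$, with $A_{\beta\alpha}=0$ unless $\alpha<\beta$. Fix $k\ge1$. Add to $\Delta$ pairwise incomparable {\em sources} $o^-_1,\dots,o^-_k$ and pairwise incomparable {\em sinks} $o^+_1,\dots,o^+_k$. The sources are below $\Delta$ and below the sinks, and the sinks are above $\Delta$. Extend $A$ by arbitrary {\em border entries} $A_{\beta\alpha}$, where $\alpha<\beta$ and $\alpha$ is a source or $\beta$ is a sink.

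A {\em route} is a chain from a source to a sink; its {\em steps} are its pairs of consecutive elements. A {\em family} $F$ is a set of $k$ disjoint routes. It defines a permutation of $1,\dots,k$, with sign $\sgn F$. Its size $|F|$ is the number of elements of $\Delta$ which it covers, so the maximum size is $c_k(\Delta)$. We set
$$\Phi(z)=\sum_F\ \sgn F\ z^{|F|}\prod_{\text{steps }\alpha<\beta\text{ of }F}A_{\beta\alpha}.$$

\begin{lemma}\label{det}
If $A$ has partition $\nu$, then $\nu_1+\dots+\nu_k$ is the maximum degree of $\Phi$ over all choices of the border entries. In particular $\nu_1+\dots+\nu_k\le c_k(\Delta)$.
\end{lemma}
\pf Let $X$, $Y$, $Z$ be the blocks of border entries from the sources to $\Delta$, from $\Delta$ to the sinks, and from the sources to the sinks. Put $\zeta=z^{-1}$. By Lindstr\"om's lemma on disjoint paths \cite{Lin},
$$\Phi=\det\big(Z+Y(\zeta I-A)^{-1}X\big).$$
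This is a linear combination, with constant coefficients, of minors of $(\zeta I-A)^{-1}$ of order at most $k$. The nontrivial invariant factors of $\zeta I-A$ are $\zeta^{\nu_1},\zeta^{\nu_2},\dots$. Hence these minors have poles of order at most $\nu_1+\dots+\nu_k$ at $\zeta=0$.

To get equality, let $l$ be the minimum of $k$ and the number of parts of $\nu$, and choose a Jordan basis. Take as the first $l$ columns of $X$ the generators of the $l$ longest Jordan chains. Take as the first $l$ rows of $Y$ the coordinates along the last vectors of these chains. Let the other columns and rows be $0$, and let $Z=\operatorname{diag}(0_l,I_{k-l})$. Then $\Phi=z^{\nu_1+\dots+\nu_k}$. \eop

\section{The broken lines associated to $D$}

We fix a vertex $i$ and an integer $k$, and consider the families for $\Delta=\Delta_i$. Orient each band of $D$. For every node $u$ of a band, let $x_3(u)=j(u)$ if the orientation leaves $u$ by port 1, and $x_3(u)=-j(u)$ otherwise. On strings let $x_3=0$. We place $(u,h)$ at the point
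$$\bar x(u)=(x_1(u),x_2(u),x_3(u))\in\R^3 .$$
By Lemma \ref{points}, distinct nodes over $i$ have distinct points $\bar x$. We place $o^-_l$ at $(l-k-1,-l,0)$ and $o^+_l$ at $(l,k+1-l,0)$.

By b) of Lemma \ref{points}, if $\alpha<\beta$ then $\bar x(\beta)-\bar x(\alpha)$ belongs to the convex cone
$$\Xi=\{\delta\in\R^3:\ \delta_1,\delta_2>0\}\ \cup\ \{\delta\in\R^3:\ \delta_1,\delta_2\ge0,\ \delta_3=0\}.$$
For $\delta\in\Xi$ we define
$$w(\delta)=(w_1,w_2,w_3)=\Big(\sqrt{\delta_1\delta_2},\ \ \delta_3\log_9\frac{\delta_1}{\delta_2},\ \ -\frac{\delta_3^2}{\sqrt{\delta_1\delta_2}}\Big),$$
where the last two entries are $0$ if $\delta_3=0$. (They are needed only when there are bands.) The function $w$ is positively homogeneous of degree $1$. We compare its values lexicographically.

\begin{lemma}\label{triangle}
For $\delta,\delta'\in\Xi$ we have $w(\delta+\delta')\ge w(\delta)+w(\delta')$, with equality only if $\delta,\delta'$ are proportional. If $(\delta_1,\delta_2)$ and $(\delta'_1,\delta'_2)$ are not proportional, the inequality is strict in the first entry.
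\end{lemma}
\pf The last claim is the Cauchy--Schwarz inequality. Suppose that the plane vectors are proportional and nonzero. If they lie on an axis, then $\delta_3=\delta'_3=0$ and there is nothing to prove. Otherwise $w_1$ and $w_2$ are additive. With $\ell=w_1(\delta)$ and $\ell'=w_1(\delta')$ we have
$$\frac{(\delta_3+\delta'_3)^2}{\ell+\ell'}\le\frac{\delta_3^2}{\ell}+\frac{(\delta'_3)^2}{\ell'},$$
with equality iff $\delta_3/\ell=\delta'_3/\ell'$. \eop

The weight $w(F)$ of a family is the sum of $w(\bar x(\beta)-\bar x(\alpha))$ over its steps. We call $F$ {\em optimal} if it has size $c_k(\Delta)$ and has maximum weight among the families of this size.

\begin{proposition}\label{uncross}
In an optimal family each route goes from some $o^-_l$ to $o^+_l$. Moreover, a route which contains one element $(u,h)$ contains all of $(u,1),\dots,(u,m(u))$.
\end{proposition}
\pf Draw each route as a broken line in $\R^3$, parametrized by the time $\tau=x_1+x_2\in[-k-1,k+1]$. Let $R,R'$ be two routes of an optimal family.

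Suppose that their projections on the $(x_1,x_2)$-plane meet at a time $\tau_0$. This time is not an endpoint of the interval. Split each route into its {\em head}, {\em middle} and {\em tail}, made of the elements with $\tau<\tau_0$, $\tau=\tau_0$ and $\tau>\tau_0$. A middle is empty or lies over one node. Any of the heads, followed by any of the middles (or by none) and by any of the tails, is again a route. The {\em incoming vector} of a route goes from the end of its head to the point of its line at time $\tau_0$. The {\em outgoing vector} goes from that point to the beginning of its tail. If the middle is empty these two vectors are proportional, so their weights add up to the weight of the step. In each case below we rearrange the six pieces, keeping the size and increasing the weight, which is a contradiction.

\smallskip
1) {\em The two lines do not meet in $\R^3$.} Otherwise let $\tau_0$ be the first time at which they meet. The two incoming vectors are not proportional, so one of them is not proportional to the outgoing vector of $R$. Join the corresponding head directly to the tail of $R$. The union of the two middles is empty or lies over one node, so it is a chain; join the other head through it to the tail of $R'$. By Lemma \ref{triangle} the weight increases.

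In particular no node is used by two routes. As the size is maximum, this proves the second claim.

\smallskip
2) {\em The permutation is the identity.} Otherwise we can choose $R,R'$ so that $x_2-x_1$ is greater on $R$ than on $R'$ at the initial time, and smaller at the final time. Let $f(\tau)$ and $g(\tau)$ be the differences of $x_2-x_1$ and of $x_3$ between $R$ and $R'$. They are continuous and piecewise linear, and $(f,g)$ never vanishes by 1). Let $\tau_0$ be the infimum of the times at which $(f,g)$ is lexicographically negative. Then $f(\tau_0)=0$ and $g(\tau_0)\ne0$.

Suppose $g(\tau_0)<0$. Then $f>0$ just before $\tau_0$. So the projections of the incoming vectors are not proportional, and the ratio $\delta_1/\delta_2$ is greater for $R$.

If one route has an empty middle, join its tail directly to the head of the other route, and join the remaining head, middle and tail. By Lemma \ref{triangle} the first entry of the weight increases.

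If both middles are non-empty, they lie over two band nodes with the same point $x$. By Lemma \ref{points} the incoming vectors have $\delta_1,\delta_2>0$. Let $\theta>\theta'$ be the values of $\log_9(\delta_1/\delta_2)$ on them. Exchange the two heads. The first entry of the weight does not change, and the second increases by $-g(\tau_0)(\theta-\theta')>0$.

Suppose $g(\tau_0)>0$. Then $f<0$ just after $\tau_0$. So the projections of the outgoing vectors are not proportional, and again $\delta_1/\delta_2$ is greater for $R$. If one route has an empty middle, join its head directly to the tail of the other route, and join the remaining pieces; the first entry increases. Otherwise exchange the two tails. The first entry does not change, and the second increases by $g(\tau_0)(\theta-\theta')>0$, where $\theta>\theta'$ now refer to the outgoing vectors. \eop

Next we show that the weights are compatible with the equations of the centralizer. For an edge $e$ of the $j$-th band let $\kappa(e)=j$ if its direction agrees with the orientation, and $\kappa(e)=-j$ otherwise. On strings let $\kappa(e)=0$.

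\begin{lemma}\label{inv}
Let $(u,v)$ and $(u',v')$ be linked by the edges $e:u\to u'$ and $f:v\to v'$, with $x(u)<x(v)$. Then
$$w\big(\bar x(v')-\bar x(u')\big)=w\big(\bar x(v)-\bar x(u)\big)+\big(0,\ \kappa(f)-\kappa(e),\ 0\big).$$
\end{lemma}
\pf Let $\sigma,\sigma'$ be as in (\ref{boost}), and let $\delta,\delta'\in\Xi$ be the two differences. Put $\iota=1$ if $\sigma=1$ and $\iota=-1$ otherwise. Put $\iota'=1$ if $\bar\sigma'=1$ and $\iota'=-1$ otherwise. By definition $\iota x_3(u)=\iota'x_3(u')=\kappa(e)$, and the same holds for $v,v',f$. Hence
$$\iota\delta_3=\iota'\delta'_3=\kappa(f)-\kappa(e).$$
Together with (\ref{boost}) this shows that $w_1$ and $w_3$ do not change. If $\delta_3=0$ we are done. Otherwise
$$w_2(\delta)=\iota\delta_3\log_9\frac{\delta_\sigma}{\delta_{\bar\sigma}},\qquad w_2(\delta')=\iota'\delta'_3\log_9\frac{\delta'_{\bar\sigma'}}{\delta'_{\sigma'}},$$
and by (\ref{boost}) the second logarithm exceeds the first by $1$. \eop

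\begin{proposition}\label{zero}
$Q_0(D)$ is the list of the partitions $\sh(\Delta_i)$.
\end{proposition}
\pf The inequality $\le$ follows from Lemma \ref{det} applied to $\mathbb A_i$. For the other one we fix $i$ and $k$. By Corollary \ref{univ} it is enough to find, over $\R$, a nilpotent endomorphism $A$ of some $M(D,\lambda)$ with $\lambda$ admissible, such that the $k$ largest blocks of $A_i$ have total order at least $c_k=c_k(\Delta_i)$.

There are finitely many families. So we can choose $\eta>0$ such that $\bar w=w_1+\eta w_2+\eta^2w_3$ orders their weights as the lexicographic order does. Let $U_e=I+N$ for the marked edges and $U_e=I$ for the others. For real $y>1$ consider the system with blocks
$$M_e=y^{\eta\kappa(e)}U_e .$$
Rescaling the basis at each node shows that it is isomorphic to $M(D,\lambda)$ with $\lambda_j=y^{\pm\eta j\ell_j}$, where $\ell_j$ is the length of the $j$-th band. This $\lambda$ is admissible.

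In each class with $x(u)<x(v)$ choose one integer matrix $C_{vu}$ with entry $1$ in its upper right corner, and define the others by $C_{v'u'}U_e=U_fC_{vu}$. The matrices $U_e$ are lower unitriangular, so all the $C_{vu}$ have entry $1$ in that corner. We set
$$A_{uu}=N,\qquad A_{vu}=y^{\bar w(\bar x(v)-\bar x(u))}\,C_{vu}\ \text{ if }x(u)<x(v),$$
and $A_{vu}=0$ otherwise. By Lemma \ref{inv} the equations (\ref{link}) hold. The other equations found in the proof of Proposition \ref{cent} involve only zero blocks. So $A$ is a nilpotent endomorphism.

Take $y^{\bar w(\bar x(\beta)-\bar x(\alpha))}$ as border entries of $A_i$. A family $F$ of size $c_k$ contributes $\sgn F\,\gamma_F\,y^{\bar w(F)}$ to the coefficient of $z^{c_k}$ in $\Phi$, where $\gamma_F$ is an integer independent of $y$. The largest exponent of $y$ is reached exactly by the optimal families.

By Proposition \ref{uncross} an optimal family has sign $+1$. Its steps inside $\Delta_i$ have the form $(u,h)<(u,h+1)$ or $(u,m(u))<(v,1)$, so also $\gamma_F=1$. Therefore the coefficient of $z^{c_k}$ is positive for large $y$, and Lemma \ref{det} gives the claim. \eop

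\section{The maximum partition in $\cN_M$}

It remains to show that $Q_p(D)$ does not depend on $p$. Fix nonnegative integers $d_i$ and $r_a$. Let $\cT$ be the finite set of isomorphism classes of types with $\dim V_i=d_i$ and $\rank M_a=r_a$; it does not depend on the field. A string has one more node than it has edges, and a band has equally many. Hence $t=\sum d_i-\sum r_a$ for all $D\in\cT$. We set
$$E=\sum_i d_i^2-t .$$
Let $p$ be a prime. Over $\overline{\F}_p$, let $\cZ$ be the variety of the pairs $(M,A)$, where $M$ is a system on the spaces $\overline{\F}_p^{\,d_i}$ with ranks $r_a$, and $A\in\cN_M$. For a list $\nu=(\nu_i)$ of partitions of the $d_i$, let $\cZ_\nu$ be the locally closed subset on which each $A_i$ has partition $\nu_i$.

\begin{lemma}\label{comp}
We have $\dim\cZ\le E$. The number of irreducible components of $\cZ_\nu$ of dimension $E$ is the number of $D\in\cT$ with $Q_p(D)=\nu$.
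\end{lemma}
\pf Let $G=\prod_i\mathrm{GL}(d_i)$. For $D\in\cT$ with $b$ bands, let $\mathcal Y_D$ be the variety of the triples $(g,\lambda,A)$ with $g\in G$ and $A\in\cN_{M(D,\lambda)}$. Change of basis by $g$ maps $\mathcal Y_D$ to $\cZ$. By Proposition \ref{class}, $\cZ$ is the disjoint union of the images.

Put $c(\lambda)=\dim\cC_{M(D,\lambda)}$. The fibre through $(g,\lambda,A)$ is a finite union of copies of the automorphism group of $M(D,\lambda)$, so it has dimension $c(\lambda)$. The semisimple quotient of the centralizer is a product of matrix algebras whose orders add up to $t+b$. So the nilpotent elements form a variety of dimension $c(\lambda)-t-b$. Hence, if $S$ is a locally closed set of parameters on which $c$ is constant, the part of $\mathcal Y_D$ over $S$ has an image of dimension
$$\dim G+\dim S-t-b=E-(b-\dim S).$$
The non-admissible parameters therefore give a set of dimension less than $E$.

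On the admissible parameters $c$ is constant, by Proposition \ref{cent}. By the same Proposition, this part of $\mathcal Y_D$ is the product of $G$, the set of admissible parameters, an affine space, and one cone of nilpotent matrices for each string. So its image is an irreducible constructible set of dimension $E$. By Corollary \ref{univ}, a dense open subset of it lies in $\cZ_{Q_p(D)}$. For different $D$ these images are disjoint, so they have different closures. \eop

We put $n(\mu)=\sum_l(l-1)\mu_l$ and use two results from \cite[II, (1.6) and (4.3)]{Mac} on finite $\F_q[[z]]$-modules. A module of type $\mu$ has $(1+o(1))\,q^{|\mu|+2n(\mu)}$ automorphisms. A module of type $\rho$ has
$$\big(\langle s_\rho,s_\mu s_{\mu'}\rangle+o(1)\big)\,q^{n(\rho)-n(\mu)-n(\mu')}$$
submodules of type $\mu$ with quotient of type $\mu'$. Both numbers are polynomials in $q$ which do not depend on $p$, and $o(1)$ refers to $q\to\infty$.

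\begin{lemma}\label{hall}
As $q\to\infty$ through the powers of $p$, we have $q^{-E}\,|\cZ_\nu(\F_q)|\to L(\nu,r)$.
\end{lemma}
\pf First we choose $A$. Dividing the order of $G(\F_q)$ by that of a stabilizer, the number of choices is
$$(1+o(1))\,q^{\sum_i(d_i^2-d_i-2n(\nu_i))}.$$
Now $V_i$ is an $\F_q[[z]]$-module of type $\nu_i$, and the $M_a$ have to be module maps.

For a side $(i,\sigma)$, let $W\subseteq V_i$ be the image of the arrow ending there, or $0$ if there is none. Let $W'$ be the kernel of the arrow starting there, or $V_i$ if there is none. The relations of a system say exactly that $W\subseteq W'$ at each side. So $M$ amounts to a pair of submodules $W\subseteq W'$ for each side and, for each arrow, an isomorphism from the quotient $V_i/W'$ at its starting side to the submodule $W$ at its ending side.

Fix the types $\mu_a$ of the images, with $|\mu_a|=r_a$, and the types $\pi_{i\sigma}$ of the quotients $W'/W$. The arrow $a$ gives $(1+o(1))q^{r_a+2n(\mu_a)}$ choices. Summing over the type of $W'$, a side gives
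$$\big(\langle s_{\nu_i},s_{\mu^+}s_\pi s_{\mu^-}\rangle+o(1)\big)\,q^{n(\nu_i)-n(\mu^+)-n(\pi)-n(\mu^-)}$$
choices, where we omit the indices $i\sigma$. Each vertex has two sides and each arrow has two ends, so the total exponent of $q$ is
$$E-\sum_{(i,\sigma)}n(\pi_{i\sigma}).$$
It equals $E$ iff each $\pi_{i\sigma}$ has at most one part. These terms add up to $L(\nu,r)$. \eop

\noindent{\bf Proof of Theorems \ref{main} and \ref{count}}

\smallskip\noindent{\em 1st step:} Let $q\to\infty$ through the orders of the finite fields over which all the components of $\cZ_\nu$ are defined. By the Lang--Weil estimate \cite{LW}, $q^{-E}|\cZ_\nu(\F_q)|$ tends to the number of components of dimension $E$. Hence Lemmas \ref{comp} and \ref{hall} give, for every prime $p$,
\begin{equation}\label{num}
\big|\{D\in\cT:\ Q_p(D)=\nu\}\big|=L(\nu,r).
\end{equation}

\noindent{\em 2nd step:} Let $\rho_p(D)$ be the sum of the ranks of all the positive powers of all the $\mathbb A_i$ in characteristic $p$. It is a function of $Q_p(D)$. By (\ref{num}), $\sum_{D\in\cT}\rho_p(D)$ is the same for all primes. Taking a large prime and using b) of Corollary \ref{univ}, we see that it equals $\sum_{D\in\cT}\rho_0(D)$. But $\rho_p(D)\le\rho_0(D)$, with equality only if $Q_p(D)=Q_0(D)$. So $Q_p(D)=Q_0(D)$ for all $p$ and all $D\in\cT$.

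\smallskip\noindent{\em 3rd step:} Every type belongs to some $\cT$. By Proposition \ref{zero}, $Q_p(D)$ is then the list of the $\sh(\Delta_i)$ in every characteristic. Theorem \ref{main} follows from a) of Corollary \ref{univ}, and Theorem \ref{count} from (\ref{num}). \eop

\section{Other results on the orbits intersecting $\cN_M$}

We first show that, for one nilpotent matrix, Theorem \ref{main} gives Oblak's algorithm. Set
$$G_l(b)=b\,m_a+(b+1)\,m_{a+1}+2\sum_{h>a+1}m_h\quad\text{with }a=b+2l-2,$$
and let $u_k$ be the maximum of $\sum_{l=1}^kG_l(b_l)$ over the integers $1\le b_1\le\dots\le b_k$. The sums $\sum_lG_l(b_l)$ are the sizes of Khatami's $k$-$U$-chains, which are unions of $k$ chains in the poset $\Delta$ below. She proved combinatorially that $u_k$ is the sum of the first $k$ numbers produced by the recursion of Theorem \ref{oblak} \cite[Definition 1.7 and Theorem 2.5]{Kha}.

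\medskip\noindent{\bf Another proof of Theorem \ref{oblak}}\ \ There are no bands. A node with $\alpha$ predecessors and $\beta$ successors in its string has $x=\frac12(1-3^{-\alpha},\,3^{-\beta}-1)$. So $\Delta$ is obtained from the quadrant $\alpha,\beta\ge0$, ordered by increasing $\alpha$ and decreasing $\beta$, by giving the point $(\alpha,\beta)$ the multiplicity $m_{\alpha+\beta+1}$. By Theorem \ref{main} and Khatami's result it is enough to prove $c_k(\Delta)\le u_k$.

Use the time $s=\alpha-\beta$ and the height $h=\alpha+\beta+1\ge|s|+1$. Each chain lies on a lattice path $h(s)$, $s\in\mathbb Z$, with steps $\pm1$. Given $k$ such paths, sort their heights at each time, and then replace $h_l$ by $\max(h_l,h_{l-1}+2)$ successively for $l=2,\dots,k$. We get $k$ disjoint paths which cover all the original points.

The {\em level} of a step is the smaller of its two heights. Let $\tau_l(a)$ be the number of steps of level at most $a$ of the $l$-th path. Then
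$$\tau_1(a)\le2a,\qquad \tau_{l+1}(a+2)\le\tau_l(a),\qquad \tau_l(a+1)\ge\tau_l(a)+2\ \text{ if }\tau_l(a)>0 .$$
These follow from $h\ge|s|+1$, from disjointness, and from the fact that $h$ tends to infinity in both directions. Also $\tau_l(a)=0$ for $a\le2l-2$. Hence
$$F_l(b)=\frac{\tau_l(b+2l-2)}{2b}\in[0,1]$$
is nonincreasing in $l$, nondecreasing in $b$, and tends to $1$ as $b\to\infty$. For $0<\theta<1$ let $b_l(\theta)$ be the least $b$ with $F_l(b)>\theta$; then $b_1(\theta)\le\dots\le b_k(\theta)$.

Attribute $(m_a+m_{a+1})/2$ to each step of level $a$. Summation by parts shows that the total multiplicity on the $l$-th path is
$$\sum_{b\ge1}F_l(b)\,b\,(m_{b+2l-2}-m_{b+2l})=\int_0^1G_l(b_l(\theta))\,d\theta .$$
Adding over $l$ we get $c_k(\Delta)\le u_k$. \eop

It is natural to ask whether b) of Theorem \ref{main} holds for all admissible parameters. It does not.

\begin{proposition}\label{sharp}
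Over every infinite field there is a type, made of three pairwise non-isomorphic bands of multiplicity $1$, for which the maximum partition at one vertex is $(3,1)$ if $\lambda_1+\lambda_2\lambda_3\ne0$ and is $(2,2)$ otherwise.
\end{proposition}
\pf Take vertices $0,1,2$, arrows $a,b:0\to1$ and arrows $c,d:2\to0$. Let $a,c$ use only sides numbered 1, and let $b,d$ use only sides numbered 2. The relations are $M_aM_c=M_bM_d=0$. Let $V_0$, $V_1$, $V_2$ have bases $\{e_1,\dots,e_4\}$, $\{f_1,f_2\}$, $\{g_1,g_2\}$. The three bands are given by the following nonzero images:
\begin{gather*}
ae_1=f_1,\quad be_1=\lambda_1f_1;\\
cg_1=e_2,\quad dg_1=e_3,\quad ae_3=f_2,\quad be_2=\lambda_2f_2;\\
cg_2=e_4,\quad dg_2=\lambda_3e_4.
\end{gather*}
The points $x(e_1),\dots,x(e_4)$ are $(-\frac14,-\frac14)$, $(\frac15,-\frac15)$, $(-\frac15,\frac15)$, $(\frac14,\frac14)$, so $\sh(\Delta_0)=(3,1)$. By Proposition \ref{cent}, the maps $A_0$ with $A\in\cN_M$ are those of the form
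\begin{gather*}
A_0e_1=\xi_1(\lambda_1e_2+\lambda_2e_3)+\xi_3e_4,\\
A_0e_2=\xi_2e_4,\qquad A_0e_3=\xi_2\lambda_3e_4,\qquad A_0e_4=0 .
\end{gather*}
Their maximum rank is $2$. Moreover $A_0^2$ kills $e_2,e_3,e_4$, and $A_0^2e_1=\xi_1\xi_2(\lambda_1+\lambda_2\lambda_3)e_4$. This gives the claim. \eop

So no formula which depends only on the type can give the maximum partition for all admissible parameters.

\end{document}
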